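\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{exa}[equation]{Example}
\newtheorem{rem}[equation]{Remark}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\APL}{A_{PL}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title[Formality and matchings]
{On Davis-Januszkiewicz spaces;\\ formality and matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Franz, and independently Notbohm and Ray, proved that the singular
cochain algebra of the Davis-Januszkiewicz space $c(K)$ is formal over
every commutative ring. We give an elementary proof, by writing down one
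quasi-isomorphism from the normalised cochains of $c(K)$ to the
Stanley-Reisner algebra. It evaluates a cochain on signed sums of
singular simplices, indexed by labelled perfect matchings. Two short
calculations with faces show that it respects differentials and
products. We also derive the formality of Sullivan's commutative cochain
algebra from excision, and recover the rational uniqueness of $c(K)$ for
complete intersections.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

The spaces introduced by Davis and Januszkiewicz \cite{dj} realise
Stanley-Reisner algebras as cohomology rings, and underlie much of toric
topology \cite{bp15}. Many calculations with these spaces depend on the
stronger fact that their cochain algebras may be replaced by their
cohomology. Our purpose is to obtain this fact directly from the
definition of the cup product.

Throughout, $R$ is a commutative ring with identity, and $K$ is a
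simplicial complex on a finite set $V$, including the empty face. We
write $S_R(V)$ for the polynomial algebra on $V$, whose generators have
degree $2$. Its monomials $v_M=\prod_v v^{M(v)}$ are indexed by the
\emph{multisets} $M\colon V\to\bN$. We put $|M|=\sum_vM(v)$, and call
$M$ \emph{admissible} if its support is a face of $K$. The
Stanley-Reisner algebra
\[
R[K]=S_R(V)/(v_U:U\subseteq V,\ U\notin K)
\]
has the admissible monomials as an $R$-basis. Let $B$ denote
$\bC P^\infty$, with basepoint $*$, and let $B^\sigma\subseteq B^V$
consist of the points whose coordinates outside $\sigma$ equal $*$.
Buchstaber and Panov's model \cite{bp02} for the Davis-Januszkiewicz
space is
\[
c(K)=\bigcup_{\sigma\in K}B^\sigma.
\]

A differential graded algebra is \emph{formal} if a zig-zag of
multiplicative quasi-isomorphisms joins it to its cohomology, taken with
zero differential. Notbohm and Ray proved that $C^*(c(K);R)$ is formal
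for every $K$ and $R$ \cite[Theorem 4.8]{nr}, and that Sullivan's
algebra $\APL(c(K))$ is formal amongst commutative algebras
\cite[Theorem 5.5]{nr}. Franz obtained the first result independently,
in the language of toric varieties \cite[Theorem 1.1]{fr:toric}.

These proofs treat each face separately and then assemble the results,
by means of model categories and higher limits in \cite{nr}, and a
Mayer-Vietoris double complex in \cite{fr:toric}. The assembly may be
reduced to an induction on $K$, as in Franz's work on moment-angle
complexes \cite{fr:dga}. One must still deal with the noncommutativity
of the cochains on $B^\sigma$, for which the earlier arguments rely on
the compatibility of the Eilenberg-Zilber shuffle map with diagonals
\cite[\S17]{emo}. The proof closest to ours is Franz's later one
\cite{fr:hga}, which is reviewed in \cite[\S\S4--5]{ff}. Following a
theorem of Gugenheim and May \cite[Theorem 4.1]{gm}, it maps cochains
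\emph{to} cohomology, by dualising a morphism of coalgebras. That
morphism is constructed recursively from a Koszul complex, a contraction
of the simplicial universal bundle of a torus, and the shuffle product.
The maps for the various faces are then combined on a simplicial model
of $c(K)$.

We keep the direction of this map, and define it on $c(K)$ itself by a
closed formula
\[
a\longmapsto\sum_M a(z_M)\,v_M,
\]
in which $z_M$ is a signed sum of singular simplices indexed by perfect
matchings. Lemmas \ref{cycle} and \ref{product} verify from the
definitions that it is a morphism of differential graded algebras. It is
then a quasi-isomorphism because it fixes the generators of $R[K]$. No
auxiliary model, recursion, assembly over faces, or multiplicative
property of the shuffle map is involved. The argument quotes only the
normalisation theorem, cellular cohomology, and the cohomology ring of
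$(\bC P^\infty)^V$.

The cycles $z_M$ have a classical origin. They are products of divided
powers, of the kind used by Eilenberg and Mac Lane \cite{eml} and Cartan
\cite{ca}, expanded in the manner of a Pfaffian. Franz has also used
divided powers of chains for a different purpose \cite{fr:toric},
$2$-simplices with degenerate edges to simplify diagonals \cite{fr:dga},
and the test on generators for the classifying space of a torus
\cite[Proposition 4.3]{fr:koszul}. Our contribution is to observe that
the expanded cycles lie in $c(K)$, and that inspecting their faces
proves the whole theorem.

Section \ref{ba} fixes coordinates on simplices and a multiplication on
$B$. In Section \ref{cy} we compute $H^*(c(K);R)$ and construct the
cycles, and in Section \ref{info} we prove formality over $R$. Section
\ref{rafo} treats the commutative case over $\bQ$. There the
quasi-isomorphism is essentially that of Notbohm and Ray, and only its
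justification is shortened.

\section{Background}\label{ba}

In this section we set up notation in which degenerate simplices may be
recognised at sight.

We take the partial sums of the barycentric coordinates as coordinates
on the standard simplex, so that
\[
\Delta^r=\{(t_1,\dots,t_r):0\le t_1\le\dots\le t_r\le1\}.
\]
The faces of a singular simplex $s\colon\Delta^r\to X$ are then given by
substitution. We obtain $d_0s$ by setting $t_1=0$, $d_ks$ by setting
$t_k=t_{k+1}$ for $0<k<r$, and $d_rs$ by setting $t_r=1$. The degeneracy
maps $\Delta^r\to\Delta^{r-1}$ omit a coordinate, so \emph{a simplex is
degenerate when it does not involve one of its coordinates}. If $r=p+q$,
the \emph{front $p$-face} $s'$ is obtained by setting the last $q$
coordinates to $1$, and the \emph{back $q$-face} $s''$ by setting the
first $p$ coordinates to $0$. Cochains $a$ and $b$ of degrees $p$ and
$q$ have cup product
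\[
(ab)(s)=a(s')\,b(s'').
\]

A cochain is \emph{normalised} if it vanishes on degenerate simplices.
If $s$ is degenerate then so is $s'$ or $s''$, and the normalised
cochains form a differential graded subalgebra
$N^*(X;R)\subseteq C^*(X;R)$. The normalisation theorem
\cite[\S VIII.6]{ml} states that this inclusion is a quasi-isomorphism.
From now on, chains are integral and are taken modulo degenerate
simplices. A cochain of degree $p$ is given the value zero on chains of
every other dimension.

We regard $B$ as the space of nonzero complex polynomials in one
variable, modulo nonzero scalars. The subspace $\bC P^n$ consists of the
polynomials of degree at most $n$, and $*$ is the class of the
constants. Multiplication of polynomials makes $B$ a commutative
topological monoid with identity $*$. So $B^V$ is also a commutative
monoid, and every $B^\sigma$ is a submonoid.

Finally, we fix a characteristic map $e\colon\Delta^2\to\bC P^1$ for the
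$2$-cell of $B$. It is a cycle modulo degenerate simplices, and
represents a generator of $H_2(B;\bZ)$. For $v\in V$, we write
$e_v\colon\Delta^2\to B^V$ for its copy in the factor $B^{\{v\}}$. Since
$e$ collapses the boundary of $\Delta^2$, we have
\begin{equation}\label{collapse}
e_v(0,t)=e_v(t,t)=e_v(t,1)=*\qquad\text{for all }0\le t\le1.
\end{equation}

\section{Integral cohomology and cycles}\label{cy}

Here we recall the cellular calculation of $H^*(c(K);R)$, as in
\cite{bp02} and \cite{nr}, and then attach a cycle to each admissible
monomial.

Let $u\in H^2(B;R)$ be the class which takes the value $1$ on $e$. Then
$H^*(B;R)$ is the polynomial algebra on $u$. The K\"unneth theorem
\cite[\S3.2]{ha} identifies $H^*(B^V;R)$ with $S_R(V)$, where $v$
corresponds to the pullback of $u$ along the $v$th projection.
Restriction to $B^\sigma$ is the homomorphism $S_R(V)\to S_R(\sigma)$
that sets the variables outside $\sigma$ to zero.

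\begin{prop}\label{cohomology}
Restriction from $B^V$ induces an isomorphism of algebras
$\rho\colon R[K]\to H^*(c(K);R)$.
\end{prop}

\begin{proof}
The product cells of $B^V$ have even dimension, so the cohomology of any
subcomplex equals its module of cellular cochains. Restriction to $c(K)$
is therefore onto, and a class vanishes on $c(K)$ if and only if it
vanishes on $B^\sigma$ for every $\sigma\in K$. A polynomial has this
property exactly when none of its monomials is admissible.
\end{proof}

\begin{defn}\label{defz}
Let $M$ be admissible, with $|M|=n$. A \emph{matching of type $M$} is a
partition $\pi$ of $\{1,\dots,2n\}$ into pairs, each labelled by an
element of $V$, such that every $v$ labels $M(v)$ pairs. We record a
pair $i<j$ with label $v$ as $(i,j,v)$, and write $P(M)$ for the set of
matchings of type $M$. If the pairs of $\pi$ are $i_1<j_1$, \dots,
$i_n<j_n$, then $\sgn\pi$ is the sign of the permutation
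$(i_1,j_1,\dots,i_n,j_n)$; it does not depend on the order in which the
pairs are listed. We define
\begin{equation}\label{formula}
s_\pi(t_1,\dots,t_{2n})=\prod_{(i,j,v)\in\pi}e_v(t_i,t_j)
\qquad\text{and}\qquad
z_M=\sum_{\pi\in P(M)}(\sgn\pi)\,s_\pi .
\end{equation}
\end{defn}

The product is formed in the commutative monoid $B^\sigma$, where
$\sigma\in K$ is the support of $M$. So $s_\pi$ is a singular
$2n$-simplex of $c(K)$, and $z_M$ is a chain on $c(K)$. Note that
\emph{each coordinate occurs in exactly one factor of $s_\pi$}.

\begin{exa}\label{small}
If $M=0$, then $z_M$ is the $0$-simplex $*$. If $v_M=v$, then $z_M=e_v$.
If $v_M=v^2$, then $z_M$ is the formal sum of $4$-simplices
\[
e_v(t_1,t_2)e_v(t_3,t_4)-e_v(t_1,t_3)e_v(t_2,t_4)
+e_v(t_1,t_4)e_v(t_2,t_3).
\]
\end{exa}

\begin{lem}\label{cycle}
Every $z_M$ is a cycle.
\end{lem}

\begin{proof}
Let $n=|M|>0$. We show that $\sum_\pi(\sgn\pi)\,d_ks_\pi$ vanishes
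modulo degenerate simplices, for each $0\le k\le2n$.

If $j$ is the partner of $1$ in $\pi$, then \eqref{collapse} shows that
setting $t_1=0$ removes the only factor which involves $t_j$. So
$d_0s_\pi$ is degenerate. Likewise $d_{2n}s_\pi$ is degenerate, by
considering the partner of $2n$.

Now let $0<k<2n$. If $\pi$ pairs $k$ with $k+1$, then setting
$t_k=t_{k+1}$ removes the only factor which involves this common
coordinate, and $d_ks_\pi$ is again degenerate. On the remaining
matchings, interchanging $k$ and $k+1$ defines an involution
$\pi\mapsto\bar\pi$, under which each pair keeps its label. It preserves
the order within every pair. Hence $\sgn\bar\pi=-\sgn\pi$, and the
formulae for $s_\pi$ and $s_{\bar\pi}$ differ only by interchanging
$t_k$ and $t_{k+1}$. So $d_ks_{\bar\pi}=d_ks_\pi$, and these terms
cancel.
\end{proof}

\section{Integral formality}\label{info}

In this section we evaluate cup products on the cycles $z_M$, and deduce
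the main theorem.

\begin{lem}\label{product}
For any $a,b\in N^*(c(K);R)$ and any admissible $M$, we have
\[
(ab)(z_M)=\sum_{M'+M''=M}a(z_{M'})\,b(z_{M''}).
\]
\end{lem}

\begin{proof}
The multisets $M'$ and $M''$ are admissible because $M$ is. We may
assume that $a$ and $b$ have degrees $p$ and $q$, where $p+q=2|M|$.

Suppose that $\pi\in P(M)$ contains a pair with $i\le p<j$. On the front
$p$-face of $s_\pi$ we have $t_j=1$, which removes the only factor
involving $t_i$. That face is degenerate, so $(ab)(s_\pi)=0$.

Every other $\pi$ is obtained, in a unique way, by placing a matching
$\pi'\in P(M')$ on the first $p$ integers and a matching
$\pi''\in P(M'')$ on the last $q$. Here $M'+M''=M$ and $2|M'|=p$, and
every such choice of $\pi'$ and $\pi''$ occurs. We have
$\sgn\pi=\sgn\pi'\sgn\pi''$, and the front and back faces of $s_\pi$ are
$s_{\pi'}$ and $s_{\pi''}$ by \eqref{collapse}. So
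$(ab)(s_\pi)=a(s_{\pi'})\,b(s_{\pi''})$, and the formula follows by
summing with signs.
\end{proof}

The right hand side is the rule for multiplying polynomials.

\begin{thm}\label{main}
For every simplicial complex $K$ and commutative ring $R$, the map
\[
f\colon N^*(c(K);R)\longrightarrow R[K],\qquad
f(a)=\sum_{M\ \mathrm{admissible}}a(z_M)\,v_M,
\]
is a quasi-isomorphism of differential graded $R$-algebras. Hence
$C^*(c(K);R)$ is formal.
\end{thm}

\begin{proof}
The map $f$ is $R$-linear and preserves degrees, and $f(1)=1$. It
annihilates coboundaries by Lemma \ref{cycle}. By Lemma \ref{product},
each admissible monomial has the same coefficient in $f(ab)$ as in
$f(a)f(b)$, so $f$ is multiplicative.

For vertices $v$ and $w$ of $K$, the class $\rho(v)$ takes the value $1$
on $e_w$ if $v=w$, and $0$ otherwise. By Example \ref{small}, the
algebra endomorphism $H(f)\circ\rho$ of $R[K]$ therefore fixes the
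generators, and is the identity. So $H(f)$ is inverse to the isomorphism
$\rho$ of Proposition \ref{cohomology}, and
\[
H^*(c(K);R)\cong R[K]\xleftarrow{\ f\ }N^*(c(K);R)
\hookrightarrow C^*(c(K);R)
\]
is the required zig-zag.
\end{proof}

\begin{rem}\label{hga}
The same inspection of faces shows that $f$ annihilates the homotopy
Gerstenhaber operations $E_k$ for $k\ge1$, of which $E_1$ is the
$\cup_1$-product up to sign. This recovers the refinements due to
Gugenheim and May \cite{gm} for $B^V$, and to Franz \cite{fr:hga} for
$c(K)$. By definition, the value of $E_k(a;b_1,\dots,b_k)$ on an
$r$-simplex $s$ is a signed sum of terms
\[
a\big(s[0,\dots,p_1,\,p_2,\dots,p_3,\,\dots,\,p_{2k},\dots,r]\big)
\prod_{l=1}^k b_l\big(s[p_{2l-1},\dots,p_{2l}]\big),
\]
where $0\le p_1\le\dots\le p_{2k}\le r$ and the brackets list vertices.
Take $s=s_\pi$ and $I=\{p_1+1,\dots,p_2\}$. If $I$ is empty, the
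argument of $a$ repeats a vertex and is degenerate. The argument of
$b_1$ sets each $t_i$ with $i\notin I$ to $0$ or $1$, so it is
degenerate unless $I$ is a union of pairs of $\pi$. If $I$ is a nonempty
union of pairs, then the argument of $a$ sets the $t_i$ with $i\in I$,
and no others, equal to one of its coordinates $t$. Every factor
involving $t$ becomes $e_v(t,t)=*$, so this simplex is degenerate. Each
term therefore vanishes.
\end{rem}

\section{Rational formality}\label{rafo}

We conclude with $R=\bQ$, where a zig-zag of commutative algebras is
required. Representatives for the vertices now commute automatically, so
we map out of $\bQ[K]$ as in \cite[\S5]{nr}. For extensions to other
polyhedral products, see \cite[Theorem 8.1.2]{bp15}.

Let $A(Y)$ denote the commutative differential graded algebra of
rational polynomial forms on a simplicial set $Y$. An element is a
compatible family of forms, one on each simplex, and the algebraic
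operations are performed simplexwise. The algebra of a point is $\bQ$,
and the PL de Rham theorem provides a natural isomorphism of algebras
$H(A(Y))\cong H^*(Y;\bQ)$; see \cite{bg} or \cite[\S10]{fht}. For a
space $X$ with singular simplicial set $SX$, Sullivan's algebra
$\APL(X)$ is $A(SX)$.

We need the following standard form of excision.

\begin{lem}\label{excision}
If $X_1,\dots,X_r$ are subcomplexes of a CW-complex, then the inclusion
$SX_1\cup\dots\cup SX_r\subseteq S(X_1\cup\dots\cup X_r)$ induces an
isomorphism in homology.
\end{lem}

\begin{proof}
The case $r=1$ is trivial, and $r=2$ is excision for subcomplexes
\cite[Corollary 2.24]{ha}. For $r>2$, put $X'=\bigcup_{i<r}X_i$ and
$Y'=\bigcup_{i<r}SX_i$. By induction, the inclusions $Y'\subseteq SX'$
and
\[
Y'\cap SX_r=\bigcup_{i<r}S(X_i\cap X_r)\subseteq
S(X'\cap X_r)=SX'\cap SX_r
\]
are homology isomorphisms. So is $Y'\cup SX_r\subseteq SX'\cup SX_r$, by
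the Mayer-Vietoris sequences and the five lemma. Now apply the case
$r=2$ to $X'$ and $X_r$.
\end{proof}

\begin{thm}\label{rational}
For every $K$, the algebra $\APL(c(K))$ is formal as a commutative
differential graded $\bQ$-algebra.
\end{thm}

\begin{proof}
Let $Y=\bigcup_{\sigma\in K}S(B^\sigma)$. The restriction
$\APL(c(K))\to A(Y)$ is a quasi-isomorphism, by Lemma \ref{excision}.

Choose a closed $2$-form $\omega\in\APL(B)$ representing $u$, and let
$\omega_v\in A(Y)$ be its pullback along the $v$th projection. This
projection is constant on $B^\sigma$ when $v\notin\sigma$, so $\omega_v$
then vanishes on $S(B^\sigma)$. If $U\notin K$, every face of $K$ omits
some element of $U$, so $\prod_{v\in U}\omega_v$ vanishes on every
simplex of $Y$. Hence $v\mapsto\omega_v$ defines a morphism $\phi$ in
\[
\bQ[K]\xrightarrow{\ \phi\ }A(Y)\longleftarrow\APL(c(K)).
\]
In cohomology, $\phi$ agrees on generators with the composite of the
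algebra isomorphisms $\rho$ and $H^*(c(K);\bQ)\to H^*(Y;\bQ)$. It is
therefore a quasi-isomorphism.
\end{proof}

For completeness we add the uniqueness statement
\cite[Proposition 5.11]{nr}, with its usual proof, which goes back to
Sullivan \cite{su}. It uses the Sullivan-de Rham equivalence \cite{bg},
according to which two nilpotent CW-complexes of finite type have
homotopy equivalent rationalisations whenever their algebras $\APL$ are
joined by quasi-isomorphisms of commutative algebras.

\begin{prop}\label{unique}
Suppose that $\bQ[K]$ is a complete intersection, and that $X$ is a
nilpotent CW-complex of finite type with $H^*(X;\bQ)\cong\bQ[K]$ as
graded algebras. Then $X$ and $c(K)$ have homotopy equivalent
rationalisations.
\end{prop}

\begin{proof}
By hypothesis, $\bQ[K]$ is the quotient of $S_\bQ(V)$ by a regular
sequence of homogeneous elements $g_1,\dots,g_l$. So the Koszul algebra
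\[
E=S_\bQ(V)\otimes\Lambda(y_1,\dots,y_l),\qquad dv=0,\quad dy_k=g_k,
\]
has cohomology $\bQ[K]$ by \cite[\S1.6]{bh}. Send each $v$ to a cocycle
in $\APL(X)$ which represents the corresponding class. The image of
$g_k$ is then exact, and we send $y_k$ to a primitive for it. The
resulting morphism $E\to\APL(X)$ induces the given isomorphism in
cohomology. By Proposition \ref{cohomology}, the same construction
applies to $c(K)$, which is simply connected and of finite type. We
obtain quasi-isomorphisms $\APL(X)\leftarrow E\to\APL(c(K))$, as
required.
\end{proof}

\end{document}
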